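# Sharp and nearly sharp $L^1$ rates in the Hele-Shaw limit with a variable upper bound and drift

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chu proved, by compactness, that the porous medium equation with exponent $k$, drift, source and a variable density ceiling converges to a Hele-Shaw problem as $k\to\infty$. We prove this under weaker hypotheses and with a rate. For data with any positive amount of fractional regularity, the density and the pressure converge in $L^1$ at the rate $(\log k/k)^{1/2}$. In the congested case the rate is $\log k/k$, and this is optimal. Even for a constant ceiling, the best previous $L^1$ rate for the density was $k^{-1/4}$, and a rate for the pressure was an open problem. We also improve the known rate $k^{-1/2}$ in $H^{-1}$ and in the Wasserstein distance.

## 1. Introduction

Let $Q_T=\mathbb R^d\times(0,T)$. Given a ceiling $m(x,t)>0$, a vector field $b(x,t)$ and a growth rate $f(x,t)$, consider
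$$
\partial_t\varrho_k=\nabla\cdot\big(\varrho_k(\nabla p_k+b)\big)+f\varrho_k,\qquad 
p_k=\frac{k}{k-1}v_k^{k-1},\qquad v_k=\frac{\varrho_k}{m}. \tag{1.1}
$$
With $u_k=v_k^k$ we have $\varrho_k\nabla p_k=m\nabla u_k$. The limit problem is
$$
\partial_t\varrho_\infty=\nabla\cdot(m\nabla p_\infty+\varrho_\infty b)+f\varrho_\infty,\qquad 
\varrho_\infty\le m,\qquad p_\infty(m-\varrho_\infty)=0. \tag{1.2}
$$
Solutions are distributional, nonnegative, bounded and compactly supported, with density in $C([0,T];L^1)$ and with $u_k$, respectively $p_\infty$, in $L^2(0,T;H^1)$. They are unique. This is shown in [6], and it also follows from the computation (8.1) below. Put
$$
F=f+\frac{\nabla\cdot(mb)-\partial_tm}{m}.
$$
Following [6], the problem is *congested* if $F>0$ on $\mathbb R^d\times[0,T]$.

### Previous results

Chu [6, Theorem 2.1] proved that $(\varrho_k,p_k)\to(\varrho_\infty,p_\infty)$ in $L^1(Q_T)$, without a rate. He assumes uniform $W^{1,1}$ bounds on the data. He also assumes that $m$ is radial, or $d=1$, or $|\nabla m|\le\varepsilon/|x|$ at infinity. With an additional $L^2$ bound on $\nabla p_k(0)$, he obtains the complementarity relation [6, Theorem 2.2]. Related qualitative results are in [20, 13, 14, 23].

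The rates known to me concern $m\equiv1$.

* Alexander, Kim and Yao [1] obtained $k^{-1/24}$ in the Wasserstein distance $W_2$.
* David, Dębiec and Perthame [8] obtained $k^{-1/2}$ in $\dot H^{-1}$. By interpolation they deduced $k^{-1/4}$ in $L^s$, $1\le s\le4/3$, for compactly supported $BV$ data. They list as open problems the optimal rate, a rate for the pressure, and a direct estimate in Lebesgue norms.
* David, Mészáros and Santambrogio [9] obtained $k^{-1/2}$ in $W_2$, globally in time if $b=\nabla V$ with $V$ uniformly convex. Carrillo, Gwiazda and Skrzeczkowski [5] reach the same exponent by another method.
* For stationary states, Pinheiro and Santambrogio [21] proved that the exact Wasserstein rate is $1/k$. They leave the evolution problem open.

### New results

We make two assumptions.

**(H1)** The functions $\lambda=\log m$, $b$, $f$ are smooth on $\mathbb R^d\times[0,T]$ and bounded with all their derivatives. In space-time norms, $\|\lambda\|_{W^{2,\infty}}+\|b\|_{W^{2,\infty}}+\|f\|_{W^{1,\infty}}\le M$.

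**(H2)** The data $v_k^0=\varrho_k^0/m(\cdot,0)$ are supported in the ball $B_M$, satisfy $0\le v_k^0\le1+M/k$, and converge in $L^1$ to $v^0=\varrho^0/m(\cdot,0)$.

The upper bound in (H2) just says that the initial pressures are uniformly bounded. Both assumptions are among those of [6]. Define
$$
\eta_k=\frac{\log k}{k},\qquad 
\gamma_k=\begin{cases}\eta_k^{1/2}&\text{in general},\\ \eta_k&\text{in the congested case},\end{cases}\qquad 
\omega(h)=\sup_{|z|\le h}\|v^0(\cdot+z)-v^0\|_{L^1}.
$$
Fix any $N\ge1$ and let
$$
\mathcal E_k=\gamma_k+\omega(k^{-N})+\|v_k^0-v^0\|_{L^1}.
$$
We always have $\mathcal E_k\to0$. If $v_k^0=v^0$ and $\omega(h)=O(h^s)$ for some $s>0$, then $\mathcal E_k=O(\gamma_k)$ once $N\ge1/s$. This covers all $BV$ data and all Hölder data.

**Theorem 1.** *Assume (H1) and (H2). The pressures $p_k$ are uniformly bounded and uniformly compactly supported. Problem (1.2) has a solution with datum $\varrho^0$, and for $k\ge k_0$,*
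$$
\sup_{0\le t\le T}\|\varrho_k(t)-\varrho_\infty(t)\|_{L^1}+\|p_k-p_\infty\|_{L^1(Q_T)}\le C\,\mathcal E_k. \tag{1.3}
$$
*Moreover $\nabla p_k\to\nabla p_\infty$ in $L^2(Q_T)$, and $p_\infty\big(\nabla\cdot(m\nabla p_\infty)+mF\big)=0$ in distributions.*

*The constants $C,k_0$ depend only on $d,T,M,N$. In the congested case, $C$ also depends on the minimum of $F$ over a compact set determined by $d,T,M$.*

**Theorem 2 (optimality).** *Let $d\ge1$, $m\equiv1$, $b=0$, $T=1$ and $\varrho_k^0=\varrho^0$. There is $c>0$ such that the following hold for all large $k$.*

*(a) For $f\equiv1$ and a suitable fixed, compactly supported Lipschitz function $0\le\varrho^0\le1/e$, we have $\|\varrho_k(1)-\varrho_\infty(1)\|_{L^1}\ge c\log k/k$.*

*(b) Let $\varrho^0=\mathbf 1_{B_1}$, and use in both (1.1) and (1.2) the source $f(t)=(1+\sin(\sqrt k\,t))/(10\sqrt k)$, which is bounded in $W^{1,\infty}$ uniformly in $k$. Then $\|p_k-p_\infty\|_{L^1(Q_1)}\ge ck^{-1/2}$.*

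So the congested rate is optimal, including the logarithm. The general rate is optimal up to the factor $\sqrt{\log k}$ among estimates whose constants depend only on $d,T,M,N$. I do not know the optimal rate for one fixed smooth $F$ that changes sign.

**Theorem 3 (weak distances).** *Let $k$ be large.*

*(a) Under (H1) and (H2),*
$$\sup_{t\le T}\|\varrho_k-\varrho_\infty\|_{H^{-1}}\le C\big(\|\varrho_k^0-\varrho^0\|_{H^{-1}}+\sqrt{\eta_k\mathcal E_k}\big).$$

*(b) If also $m\equiv1$, $f=0$ on the supports of the solutions, and the data are probability densities, the same estimate holds with $W_2$ in place of the $H^{-1}$ distance.*

*(c) Let $m\equiv1$, $f=0$ and $b=\nabla V(x)$, with $V$ smooth and uniformly convex. Let $\varrho_k^0=\varrho^0\le1$ be a compactly supported probability density in $BV$. Then*
$$\sup_{t\ge0}W_2(\varrho_k(t),\varrho_\infty(t))\le C\,\frac{\log k}{k}.$$

For common data with $\omega(h)=O(h^s)$, parts (a) and (b) give $(\log k/k)^{3/4}$ in general and $\log k/k$ in the congested case. Thus the exponent $1/2$ of [8, 9] is not sharp in this class. Those papers do allow rougher coefficients and data. Part (c) reaches the stationary rate of [21] up to a logarithm.

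### Method

An exact change of unknowns turns (1.1) into (1.2) with a negligible extra diffusion and an explicit source (Section 4). A new weighted Aronson–Bénilan estimate shows that this source is small in $L^1$ (Lemma 7). An $L^1$ stability estimate then gives the rate.

Several tools are adapted from earlier work. Lemma 6 is essentially Chu's version [6] of the Aronson–Bénilan estimate [3], with a barrier due to Kim and Zhang [15]. Integral Aronson–Bénilan estimates appear in [4, 10]. Section 5 uses the Kruzhkov–Kuznetsov doubling of variables [16]; compare [7]. Section 8 combines Theorem 1 with the differential inequalities of [8, 9].

## 2. Smooth approximations and basic bounds

Write
$$
\kappa=k-1,\qquad D=\partial_t-b\cdot\nabla,\qquad L=\Delta+\nabla\lambda\cdot\nabla,\qquad d\mu=m\,dx .
$$
Let $\zeta_h$ be a standard mollifier supported in $B_h$. We drop the index $k$ when possible. Equation (1.1) reads
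$$
Dv=Lu+Fv, \tag{2.1}
$$
and for smooth positive solutions it is equivalent to
$$
Dp=\kappa\,p\,y+|\nabla p|^2,\qquad y:=Lp+F. \tag{2.2}
$$
We constantly use the identities
$$
\int g\,L\tilde g\,d\mu=-\int\nabla g\cdot\nabla\tilde g\,d\mu,\qquad 
\frac d{dt}\int g\,d\mu=\int\big(Dg+(f-F)g\big)\,d\mu .
$$

We work on the torus $\mathbb T=[-R,R]^d$, with $R$ chosen below. Take a cutoff $0\le\chi\le1$ that equals $1$ on $[-R+2,R-2]^d$, vanishes near the boundary, and has derivatives bounded independently of $R$. Replace $(\lambda,b,F)$ by $(\chi\lambda,\chi b,\chi F+1-\chi)$, and redefine $m=e^\lambda$ and $f=F-\nabla\cdot b+D\lambda$. The identities above remain valid. The norms of $\lambda,b$ in $W^{2,\infty}$ and of $F,f$ in $W^{1,\infty}$ are bounded independently of $R$. Positivity of $F$ is preserved.

A *regular solution* is a smooth positive solution of (2.1) on $\mathbb T\times[0,T]$ with
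$$
v(0)\le1+\frac{M+1}{k},\qquad \tau(v):=\int_{\mathbb T\setminus B_{M+1}}v(0)\,dx\le1 .
$$
The maximum principle gives $e^{-Ct}\min v(0)\le v\le e^{Ct}\max v(0)$. Hence, by standard quasilinear parabolic theory, every smooth positive datum with these bounds generates a regular solution. Throughout, $k\ge k_0$ is large. The constants in this section do not depend on $N$.

**Lemma 4.** *There are $P$ and $R_1$, depending only on $d,T,M$, with the following property. If $R\ge R_1+3$ and $K=[-R_1,R_1]^d$, every regular solution satisfies*
$$
v\le1+P/k,\qquad p\le P,\qquad \sup_t\int_{\mathbb T\setminus K}v\,dx\le C\tau(v).
$$

*Proof.* All constants in this proof are independent of $R$. We have $v\le C$. Since $\frac d{dt}\int v\,d\mu=\int fv\,d\mu$, also $\int v\,dx\le C$. We take $R_1$ so large that $\int v\,dx\le|\mathbb T|/2$.

*Upper bound.* For $\ell\ge M+1$ let $W=(k(v-1)-\ell)_+$ and $a(\ell)=\sup_t|\{W(t)>0\}|$. Then $a(\ell)\le\min(C,|\mathbb T|/2)$ and $W(0)=0$. On $\{W>0\}$ we have $v\ge1$, $\nabla u=v^{k-1}\nabla W$ and $W/k\le v$. Therefore
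$$
\frac1{2k}\frac d{dt}\int W^2d\mu+\int|\nabla W|^2d\mu\le C\int W\,d\mu .
$$
At a time where $\int W^2d\mu$ attains a positive maximum, the first term is nonnegative. For functions vanishing on half of $\mathbb T$ we have the scale-invariant Faber–Krahn inequality $\|W\|_2\le C_d|\{W>0\}|^{1/d}\|\nabla W\|_2$. At that time, then, $\|W\|_2^2\le Ca(\ell)^{2/d+1/2}\|W\|_2$. Consequently
$$
(\ell'-\ell)^2a(\ell')\le\sup_t\|W\|_2^2\le Ca(\ell)^{1+4/d}\qquad(\ell'>\ell).
$$
Stampacchia's iteration lemma gives $a(\ell)=0$ for some $\ell\le C$. This proves the first two bounds.

*Support.* Let $\Lambda=1+\|\nabla\lambda\|_\infty$, $A=2(P+\|F\|_\infty)$ and $c=\Lambda\|b\|_\infty+A\Lambda^2$. For a coordinate $x_i$ put
$$
\xi=\frac{e^{-ct}\cosh(\Lambda x_i)}{2\cosh(\Lambda(M+1))},\qquad \bar p=A(1-\xi)_+ .
$$
Enlarge $R_1$ so that $\bar p=0$ for $|x_i|\ge R_1$, $t\le T$. Let $\bar v,\bar u$ correspond to the pressure $\bar p$. Then $\bar v\in W^{1,1}$ and $\bar u\in C^1\cap W^{2,1}$.

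We have $L\xi\ge\xi$ and $|\nabla\xi|\le\Lambda\xi$. Hence, where $1/2<\xi<1$, both $L\bar p+F\le0$ and $D\bar p\ge|\nabla\bar p|^2$ hold. Since $p\le A/2$, the set $\{v>\bar v\}$ lies in $\{\xi>1/2\}$. So $\bar v$ is a supersolution of (2.1) almost everywhere on that set. Kato's inequality gives
$$\frac d{dt}\int(v-\bar v)_+d\mu\le C\int(v-\bar v)_+d\mu .$$
Initially $\bar v\ge v$ on $B_{M+1}$. Apply Gronwall's lemma and sum over $i$. ∎

From now on $R=R_1+3$. The bound $v\le1+P/k$ implies
$$
u+p\le Cv,\qquad |p-u|+p|1-v|\le C/k. \tag{2.3}
$$
For a suitable constant $C$, the smooth function $\phi=C-\chi\cosh(\Lambda x_1)$ satisfies
$$
\phi\ge1,\qquad L\phi\le-1+C'\mathbf 1_{\mathbb T\setminus K}. \tag{2.4}
$$

**Lemma 5.** *Regular solutions $v,\tilde v$ with the same exponent satisfy*
$$
\frac d{dt}\int p\,d\mu=(k-2)\int(Fp-|\nabla p|^2)\,d\mu+\int fp\,d\mu,\qquad \iint|\nabla p|^2\le C, \tag{2.5}
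$$
$$
\sup_t\|\nabla v\|_1\le C(1+\|\nabla v(0)\|_1), \tag{2.6}
$$
$$
\sup_t\|v-\tilde v\|_1+\iint|u-\tilde u|\le C\big(\|v(0)-\tilde v(0)\|_1+\tau(v)+\tau(\tilde v)\big). \tag{2.7}
$$

*Proof.* Integrating (2.2) gives (2.5). Differentiating (2.1) gives
$$
D\partial_iv=L\partial_iu+\nabla\partial_i\lambda\cdot\nabla u+\partial_ib\cdot\nabla v+F\partial_iv+v\,\partial_iF .
$$
Here $\partial_iu$ and $\partial_iv$ have the same sign, and $\nabla u=v\nabla p$ is bounded in $L^2_{t,x}$. Kato's inequality and Gronwall's lemma give (2.6). Kato's inequality also gives
$$
\frac d{dt}\int|v-\tilde v|\phi\,d\mu\le\int|u-\tilde u|\,L\phi\,d\mu+C\int|v-\tilde v|\phi\,d\mu .
$$
Now (2.7) follows from (2.3), (2.4) and Lemma 4. ∎

By (2.7), the regular solutions with data $v_k^0*\zeta_{1/n}+1/n$ converge in $C([0,T];L^1)$ as $n\to\infty$. By Lemma 4 the limit is supported in $K$, and near $K$ the coefficients were not changed. Extended by zero, the limit is therefore the solution $v_k$ of the original problem. This proves the first assertion of Theorem 1.

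## 3. Two Aronson–Bénilan estimates

Let $v$ be a regular solution and put $Y=\max(-y,0)$. Direct differentiation gives
$$
D(Lp)-L(Dp)=2\nabla b:\nabla^2p+\big(\nabla\partial_t\lambda+Lb-(\nabla^2\lambda)b\big)\cdot\nabla p,
$$
$$
L|\nabla p|^2=2|\nabla^2p|^2+2\nabla p\cdot\nabla(y-F)-2\nabla^2\lambda(\nabla p,\nabla p).
$$
Apply $L$ to (2.2) and use $2|\nabla^2p|^2+2\nabla b:\nabla^2p\ge-\frac12|\nabla b|^2$. We obtain
$$
Dy\ge\kappa L(py)+2\nabla p\cdot\nabla y-C_0(1+|\nabla p|^2). \tag{3.1}
$$

**Lemma 6.** *In general $Y\le\frac1{\kappa t}+C$. In the congested case $Y\le\frac1{\kappa t}+\frac C\kappa$.*

*Proof.* Let $\mathcal P=D-\kappa pL-2k\nabla p\cdot\nabla$. By (3.1) and (2.2),
$$
\mathcal Py\ge\kappa y(y-F)-C_0(1+|\nabla p|^2),\qquad \mathcal Pp=\kappa pF-(2k-1)|\nabla p|^2 .
$$
Thus $Z=-y+C_0p/\kappa$ satisfies $\mathcal PZ\le-\kappa y(y-F)+C_1$ for some $C_1>0$.

Let $F_0=\min F$. Choose $B>0$ with $\kappa B(B+F_0)>C_1$. In general we take $B=1+C_1+\|F\|_\infty$, and in the congested case $B=2C_1/(\kappa F_0)$. It suffices to show that
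$$Z<\frac1{\kappa t}+B+\frac{C_0P}\kappa .$$
This holds for small $t$. At a first point of equality we would have $\mathcal PZ\ge-1/(\kappa t^2)$ and $Y\ge1/(\kappa t)+B$. The second inequality gives
$$
\mathcal PZ\le-\kappa Y(Y+F_0)+C_1\le-\frac1{\kappa t^2}-\kappa B(B+F_0)+C_1<-\frac1{\kappa t^2},
$$
a contradiction. ∎

Without congestion $Y$ is not small, since it is close to $\max(-F,0)$ in unsaturated regions. The next estimate shows that $Y$ is small on average wherever the pressure exceeds a negative power of $k$.

**Lemma 7.** *For $4/\kappa\le\alpha\le1$, with $C$ independent of $\alpha$ and $k$,*
$$
\int_{1/k}^T\!\int p^\alpha Y^{2+\alpha}\,d\mu\,dt\le\frac C{\alpha k}.
$$

*Proof.* The function $Y^{1+\alpha}$ is $C^1$. By (2.2) and (3.1),
$$
\begin{aligned}
D(p^\alpha Y^{1+\alpha})\le{}&-\alpha\kappa\,p^\alpha Y^{2+\alpha}+\alpha p^{\alpha-1}Y^{1+\alpha}|\nabla p|^2-(1+\alpha)\kappa\,(pY)^\alpha L(py)\\
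&+2p^\alpha\nabla p\cdot\nabla Y^{1+\alpha}+2C_0(pY)^\alpha(1+|\nabla p|^2).
\end{aligned}
$$
The factor $(pY)^\alpha$ is a continuous nonincreasing function of $py$. Approximating this function uniformly by smooth nonincreasing ones and integrating by parts, we get $\int(pY)^\alpha L(py)\,d\mu\ge0$. Next, $Lp=-Y-F$ on $\{Y>0\}$, so
$$
2\int p^\alpha\nabla p\cdot\nabla Y^{1+\alpha}d\mu=2\int p^\alpha Y^{1+\alpha}(Y+F)\,d\mu-2\alpha\int p^{\alpha-1}Y^{1+\alpha}|\nabla p|^2d\mu .
$$
Hence $H=\int p^\alpha Y^{1+\alpha}d\mu$ satisfies
$$
H'+(\alpha\kappa-2)\int p^\alpha Y^{2+\alpha}d\mu\le CH+2C_0\int(pY)^\alpha d\mu+\int(pY)^\alpha\Big(2C_0-\frac{\alpha Y}p\Big)|\nabla p|^2d\mu .
$$
We have $\int(pY)^\alpha d\mu\le C+H$. The last integrand is positive only where $Y<2C_0p/\alpha$. There $(pY)^\alpha\le(2C_0P^2/\alpha)^\alpha\le C$, because $\alpha^{-\alpha}\le2$. Therefore
$$
H'+\frac{\alpha\kappa}2\int p^\alpha Y^{2+\alpha}d\mu\le C\Big(1+H+\int|\nabla p|^2d\mu\Big).
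$$
By Lemma 6, $H(1/k)\le C$. Gronwall's lemma and (2.5) finish the proof. ∎

## 4. The porous medium equation as a perturbed Hele-Shaw problem

Let $\varepsilon_k=k^{-2N-3}$. Define $\theta$ by $\frac k{k-1}\theta^{k-1}=\varepsilon_k$, so that $0<1-\theta\le C\eta_k$ and $\theta\ge1/2$. For a regular solution set
$$
\sigma=\min(v/\theta,1),\qquad q=(p-\varepsilon_k)_+,\qquad r=\frac{\min(v,\theta)^k}{\theta},\qquad e=-y\,\mathbf 1_{\{p>\varepsilon_k\}} .
$$
The functions $\sigma,q,r$ are Lipschitz and are nondecreasing functions of $v$. Thus, almost everywhere,
$$
0\le\sigma\le1,\quad q\ge0,\quad q(1-\sigma)=0,\quad \nabla r\cdot\nabla\sigma\ge0,\quad\nabla r\cdot\nabla q\ge0. \tag{4.1}
$$
From the definitions, Lemma 4 and (2.3),
$$
|\sigma-v|\le C\eta_k,\quad |q-u|\le \frac Ck,\quad|\nabla\sigma|\le2|\nabla v|,\quad|\nabla q|\le|\nabla p|,\quad|\nabla r|\le2k\varepsilon_k|\nabla v|. \tag{4.2}
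$$

**Proposition 8.** *We have*
$$
D\sigma=L(q+r)+F\sigma+e, \tag{4.3}
$$
*and $\int_{\varepsilon_k}^T\int|e|\,dx\,dt\le C\gamma_k$.*

*Proof.* As a function of $v$, the sum $q+r$ has derivative $kv^{k-1}/\max(v,\theta)$, which is locally Lipschitz. So $q+r\in W^{2,\infty}$, and it suffices to check (4.3) almost everywhere. On $\{v\le\theta\}$ we have $\sigma=v/\theta$ and $q+r=u/\theta$, so (4.3) is (2.1) divided by $\theta$. On $\{v>\theta\}$ it reads $0=Lp+F-y$, which is the definition of $y$.

We next show that
$$
\int_{\varepsilon_k}^T\!\int Y\mathbf 1_{\{p>\varepsilon_k\}}\,d\mu\,dt\le C\gamma_k. \tag{4.4}
$$
In the congested case this follows from Lemma 6, since $\int_{\varepsilon_k}^T\frac{dt}{\kappa t}\le C\eta_k$.

In general, Lemma 6 bounds the contribution of $\varepsilon_k<t<1/k$ by $C\eta_k$. The set $\{Y\le1/k\}$ contributes at most $C/k$. On the remaining set $\Omega$ we have $t\ge1/k$ and $pY\ge k^{-2N-4}$. Choose $\alpha=1/\log k$. Then $(pY)^\alpha\ge\exp(-2N-4)$ on $\Omega$, and Lemma 7 gives $\iint_\Omega Y^2\le C\eta_k$. The Cauchy–Schwarz inequality yields (4.4).

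Finally, (2.1) and (4.3) give
$$
\frac d{dt}\int(\sigma-v)\,d\mu=\int f(\sigma-v)\,d\mu+\int e\,d\mu .
$$
By (4.2), $\big|\int_{\varepsilon_k}^T\int e\,d\mu\,dt\big|\le C\eta_k$. Since $|e|=2Y\mathbf 1_{\{p>\varepsilon_k\}}-e$, the proof is complete. ∎

## 5. Stability of the Hele-Shaw problem

**Lemma 9.** *For $i=1,2$, let $\sigma_i,q_i,r_i$ be Lipschitz and $e_i$ bounded on $\mathbb T\times[t_0,T]$. Assume (4.1), and assume (4.3) in distributions. Write $\iint$ for integration over $\mathbb T\times(t_0,T)$, and put*
$$G=1+\sum_i\Big(\sup_t\|\nabla\sigma_i\|_1+\iint|\nabla q_i|\Big).$$
*Then for $0<h\le1$,*
$$
\begin{aligned}
\sup_t\|\sigma_1-\sigma_2\|_1+\iint|q_1-q_2|\le C\Big[&\|(\sigma_1-\sigma_2)(t_0)\|_1+hG\\
&+\sum_i\iint\Big(|e_i|+\frac{|\nabla r_i|}h+q_i\mathbf 1_{\mathbb T\setminus K}\Big)\Big].
\end{aligned}
$$

*Proof.* For $|z|\le h$ write $g^z(x)=g(x+z)$, and let $\delta=\sigma_1-\sigma_2^z$, $\pi=q_1-q_2^z$. By (4.1), $\delta\pi\ge0$. Subtract the equations. Since $b,\nabla\lambda,F$ are Lipschitz,
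$$
D\delta=L\pi+\Delta r_1-\Delta r_2^z+F\delta+S_z,\qquad 
\iint|S_z|\le ChG+C\sum_i\iint(|e_i|+|\nabla r_i|). \tag{5.1}
$$
Let $\beta$ be smooth, odd and nondecreasing, with $\beta=1$ on $[1,\infty)$. For $\nu,\nu'>0$ put
$$
\Theta(x,x')=\beta\Big(\frac{\sigma_1(x)-\sigma_2(x')}\nu+\frac{q_1(x)-q_2(x')}{\nu'}\Big),
$$
with time suppressed. Let $\psi=\phi m$. Test (5.1) with $\Theta(x,x+z)\psi(x)$, integrate over $(t_0,t)$, and average with respect to $\zeta_h(z)\,dz$. We let first $\nu'\to0$ and then $\nu\to0$, so that $\Theta(x,x+z)\to\operatorname{sgn}(\delta+\pi)$ boundedly.

*The time derivative.* We have $\operatorname{sgn}(\delta+\pi)=\operatorname{sgn}\delta$ where $\delta\ne0$, and $D\delta=0$ almost everywhere on $\{\delta=0\}$. Thus $\Theta D\delta\to D|\delta|$ almost everywhere. In the same way, $\Theta\nabla\pi\to\nabla|\pi|$.

*The term $L\pi$.* It contributes
$$
-\int\Theta\,\nabla\pi\cdot\nabla\phi\,d\mu-\int\phi\,\beta'\Big(\frac\delta\nu+\frac\pi{\nu'}\Big)\Big(\frac{|\nabla\pi|^2}{\nu'}+\frac{\nabla\pi\cdot\nabla\delta}\nu\Big)d\mu .
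$$
The first term tends to $\int|\pi|L\phi\,d\mu$. Since $\delta\pi\ge0$, the factor $\beta'$ vanishes unless $|\pi|\le\nu'$. So the second term is at most $C\nu^{-1}\int_{\{0<|\pi|\le\nu'\}}|\nabla\pi||\nabla\delta|$, which tends to $0$ as $\nu'\to0$.

*The terms with $r_i$.* After the substitution $x'=x+z$, the term $\Delta r_1$ contributes at each time
$$
-\int\!\!\int\nabla r_1(x)\cdot\nabla_x\big[\Theta(x,x')\,\zeta_h(x'-x)\psi(x)\big]\,dx\,dx' .
$$
By (4.1), $\nabla r_1\cdot\nabla_x\Theta\ge0$. Hence this is at most $Ch^{-1}\|\nabla r_1\|_1$. The term $-\Delta r_2^z$ contributes
$$
\int\!\!\int\nabla r_2(x')\cdot\nabla_{x'}\big[\Theta(x,x')\,\zeta_h(x'-x)\psi(x)\big]\,dx\,dx'\le Ch^{-1}\|\nabla r_2\|_1,
$$
because $\nabla r_2\cdot\nabla_{x'}\Theta\le0$.

*Conclusion.* The function $\Phi(t)=\int\zeta_h(z)\int|\delta|\phi\,d\mu\,dz$ therefore satisfies
$$
\Phi(t)-\int_{t_0}^t\!\int\zeta_h\!\int|\pi|L\phi\,d\mu\,dz\,ds\le\Phi(t_0)+C\int_{t_0}^t\Phi+ChG+C\sum_i\iint\Big(|e_i|+\frac{|\nabla r_i|}h\Big).
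$$
Now use (2.4) and Gronwall's lemma. The shifts can be removed at the cost $\sup_t\|\sigma_2^z-\sigma_2\|_1+\iint|q_2^z-q_2|\le hG$. ∎

## 6. Proof of Theorem 1

**Step 1: two exponents with the same datum.** Fix $j\ge k\ge k_0$, and set $h=k^{-N-1}$, $t_0=\varepsilon_k$. Let $g=v^0*\zeta_{k^{-N}}$. Then $g$ is supported in $B_{M+1}$, and
$$0\le g\le1,\qquad\|g-v^0\|_1\le\omega(k^{-N}),\qquad\|\nabla g\|_1\le Ck^N .$$
For large $n$, let $\tilde v_k,\tilde v_j$ be the regular solutions with exponents $k,j$ and datum $g+1/n$. By (2.6), $\sup_t\|\nabla\tilde v_i\|_1\le Ck^N$ for $i\in\{k,j\}$.

Since $\tilde v_i$ and $\tilde u_i$ are bounded, (2.1) gives $\|\zeta_h*\partial_t\tilde v_i\|_1\le Ch^{-2}$. Thus for $t\le t_0$,
$$
\|\tilde v_i(t)-\tilde v_i(0)\|_1\le C(hk^N+t_0h^{-2})\le C/k. \tag{6.1}
$$
Apply Section 4 to each solution, with its own threshold $\varepsilon_i\le t_0$. Then apply Lemma 9 on $[t_0,T]$. By (4.2), (2.5), Proposition 8 and Lemma 4,
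$$
hG\le \frac Ck,\qquad \frac1h\iint|\nabla r_i|\le Ck^{N+1}\,i\varepsilon_i\,k^N\le \frac Ck,\qquad\iint|e_i|\le C\gamma_k,\qquad\iint q_i\mathbf 1_{\mathbb T\setminus K}\le \frac Cn .
$$
By (6.1) and (4.2), the difference at time $t_0$ is at most $C\eta_k$. We return to the original variables with (4.2). On $[0,t_0]$ we use (6.1) and the boundedness of $\tilde u_i$. The result is
$$
\sup_{t\le T}\|\tilde v_k-\tilde v_j\|_1+\int_0^T\|\tilde u_k-\tilde u_j\|_1\,dt\le C(\gamma_k+1/n).
$$

**Step 2: the limit.** Use (2.7) to compare $\tilde v_i$ with the regular solution with datum $v_i^0*\zeta_{1/n}+1/n$. Letting $n\to\infty$ gives
$$
\sup_t\|v_k-v_j\|_1+\|u_k-u_j\|_{L^1(Q_T)}\le C\big(\mathcal E_k+\|v_j^0-v^0\|_1\big).
$$
So $(v_k,u_k)$ is Cauchy in $C([0,T];L^1)\times L^1(Q_T)$. Call its limit $(v_\infty,p_\infty)$ and put $\varrho_\infty=mv_\infty$. Letting $j\to\infty$ and using (2.3) gives (1.3).

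By Lemma 4 and (2.3), $v_\infty\le1$ and $p_\infty(1-v_\infty)=0$. By (2.5), $\nabla u_k$ and $\nabla p_k$ converge weakly in $L^2$ to $\nabla p_\infty$. Passing to the limit in (1.1) gives (1.2).

**Step 3: complementarity.** We use one-sided time differences, an idea familiar from crowd motion models [17, 11]. Let $X(s;t,x)$ be the flow of $-b$, with $X(t;t,x)=x$. For small $h\ne0$ put
$$
p^h(x,t)=\frac1h\int_t^{t+h}p_\infty(X(s;t,x),s)\,ds .
$$
As $h\to0$, $p^h\to p_\infty$ in $L^2_{\rm loc}(0,T;H^1)$. Moreover
$$hDp^h=p_\infty(X(t+h;t,x),t+h)-p_\infty(x,t).$$
Since $(1-v_\infty)p_\infty=0$, it follows that $h(1-v_\infty)Dp^h\ge0$.

For compactly supported $\psi\in H^1(Q_T)$, equation (1.2) says that
$$
\iint(1-v_\infty)\big(D\psi+(f-F)\psi\big)\,d\mu\,dt=\iint\big(Fv_\infty\psi-\nabla p_\infty\cdot\nabla\psi\big)\,d\mu\,dt .
$$
Take $\psi=\varphi p^h$ with $0\le\varphi\in C_c^\infty(Q_T)$. The left side equals $\iint(1-v_\infty)\varphi Dp^h\,d\mu\,dt+o(1)$. Letting $h\downarrow0$ and $h\uparrow0$ gives two opposite inequalities, so
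$$
\iint\big(F\varphi p_\infty-\nabla p_\infty\cdot\nabla(\varphi p_\infty)\big)\,d\mu\,dt=0 .
$$
By linearity this holds for all test functions $\varphi$. It is the complementarity relation.

In particular $\iint|\nabla p_\infty|^2d\mu\,dt=\iint Fp_\infty\,d\mu\,dt$. On the other hand, (2.5) and lower semicontinuity give
$$\iint|\nabla p_k|^2d\mu\,dt\le\iint Fp_k\,d\mu\,dt+C/k .$$
Hence the weak convergence of $\nabla p_k$ is strong. ∎

## 7. Proof of Theorem 2

**(a)** Let $\mathcal S=\{2^{-j}:j\ge3\}$ and
$$
\Gamma=\{x\in[0,1]^d:\ \operatorname{dist}(x_1,s^2\mathbb Z)\ge s^3\text{ for all }s\in\mathcal S\}.
$$
This compact set has measure at least $1-\sum_{s\in\mathcal S}2s=1/2$. Take $\varrho^0=e^{-1}(1-\operatorname{dist}(x,\Gamma))_+$. On $[0,1]$ the limit solution is $\varrho_\infty=e^t\varrho^0$, $p_\infty=0$.

All functions below are evaluated at $t=1$. Theorem 1 gives $\|\varrho_k-\varrho_\infty\|_1\le C\eta_k$. For regular solutions, Lemma 6 gives $\int|\nabla p|^2d\mu=\int p(F-y)\,d\mu\le C$. Hence $\|\nabla p_k\|_2\le C$.

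Choose $s\in\mathcal S$ with $s^6\le1/k<64s^6$, and let
$$\Omega=\{x\in[0,1]^d:\operatorname{dist}(x_1,s^2\mathbb Z)\le s^3/2\}.$$
On $\Omega$ we have $\varrho_\infty\le1-s^3/2$. So the part of $\Omega$ where $\varrho_k>1-s^3/4$ has measure at most $Cs^{-3}\eta_k\le Cs^3\log k$. On the rest of $\Omega$, $p_k\le2e^{-(k-1)s^3/4}\le Cs^3$. Therefore $\int_\Omega p_k\le Cs^3\log k$.

In the $x_1$ direction, each interval $[is^2,(i+1)s^2]\subset[0,1]$ meets $\Omega$ in a set of length $s^3$. The fundamental theorem of calculus on these intervals gives
$$
\int_{[0,1]^d}p_k\le\frac1s\int_\Omega p_k+s^2\int_{[0,1]^d}|\partial_1p_k|\le Cs^2\log k\le Ck^{-1/3}\log k .
$$
For large $k$, Chebyshev's inequality gives a subset of $\Gamma$ of measure at least $1/4$ on which $p_k\le k^{-1/6}$. On that subset $\varrho_\infty=1$, while $\varrho_k\le k^{-1/(6(k-1))}\le1-c\eta_k$. This proves (a).

**(b)** Let $a=1/(10\sqrt k)$, so that $0\le f\le2a$. The solution of (1.2) is
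$$
\varrho_\infty=\mathbf 1_{B_{\ell(t)}},\qquad p_\infty=\frac{f(t)}{2d}\big(\ell(t)^2-|x|^2\big)_+,\qquad \ell(t)=\exp\Big(\frac1d\int_0^tf\Big).
$$
Put $U=\int p_k\,dx$ and $U_\infty=\int p_\infty\,dx=c_df\ell^{d+2}$. Passing to the limit in (2.5) gives $U(t')-U(t)\le2ka\int_t^{t'}U$ for $t<t'$. With $t'=t+\pi/\sqrt k$ we obtain
$$U(t')\le e^{\pi/5}U(t)\le2U(t).$$

Let $I=\{t\in(0,1/2):\sin(\sqrt k\,t)\le-1/2\}$. Its measure tends to $1/6$. For $t\in I$ we have $f(t)\le a/2$ and $f(t')\ge3a/2$. Since $\ell\ge1$ is nondecreasing,
$$
|U-U_\infty|(t')+2|U-U_\infty|(t)\ge U_\infty(t')-2U_\infty(t)\ge c_da/2 .
$$
Integrating over $I$ proves (b). ∎

## 8. Proof of Theorem 3

**(a)** Take an open ball $\mathcal O\supset K$. Put $g=\varrho_k-\varrho_\infty$ and $\pi=u_k-p_\infty$. Let $\varphi(t)\in H^2\cap H_0^1(\mathcal O)$ solve $-\nabla\cdot(m\nabla\varphi)=g$. As $g$ is supported in $K$, the quantity $\mathcal N=\int m|\nabla\varphi|^2$ is comparable to $\|g\|_{H^{-1}(\mathbb R^d)}^2$. Since $\partial_tg\in L^2(0,T;H^{-1})$,
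$$
\frac12\mathcal N'=-\int\pi g-\int g\,b\cdot\nabla\varphi+\int fg\varphi-\frac12\int\partial_tm\,|\nabla\varphi|^2 .
$$
The last two terms are at most $C\mathcal N$. In the second term we may replace $b$ by a field $\tilde b$ that is compactly supported in $\mathcal O$ and equals $b$ on $K$. Integration by parts gives
$$
\int g\,\tilde b\cdot\nabla\varphi=\int m\,\nabla\tilde b(\nabla\varphi,\nabla\varphi)-\frac12\int\nabla\cdot(m\tilde b)|\nabla\varphi|^2 .
$$
Consequently
$$
\mathcal N'\le C\mathcal N-2\int\pi g. \tag{8.1}
$$

We claim that $-\pi g\le C\eta_k|\pi|+Ck^{-2}\mathbf 1_K$. There are two cases in which the left side is positive.

* If $\pi<0<g$, then $p_\infty>0$, so $v_\infty=1$ and $g\le C/k$.
* If $g<0<\pi$, then either $\pi\le u_k\le k^{-2}$, or $v_k\ge k^{-2/k}\ge1-2\eta_k$ and so $|g|\le C\eta_k$.

This proves the claim. Theorem 1 now gives $\iint(-\pi g)_+\le C\eta_k\mathcal E_k$, and Gronwall's lemma proves (a).

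**(b)** Let $w=W_2(\varrho_k,\varrho_\infty)$. Let $\mathsf T$ be the optimal map from $\varrho_k(t)$ to $\varrho_\infty(t)$, and $\mathsf S$ the optimal map in the other direction. Both are gradients of convex Lipschitz functions. We use three standard facts.

1. Suppose two curves of compactly supported probability densities $\varrho,\bar\varrho$ solve continuity equations with velocities $\xi,\bar\xi$ of finite kinetic energy. Then their distance $w$ is absolutely continuous, and $\frac12(w^2)'=\int(x-\mathsf T)\cdot(\xi-\bar\xi\circ\mathsf T)\varrho$ for almost every $t$ ([2, Theorem 8.4.7], [22, §5.3]).
2. With $\nabla\mathsf T$ the Alexandrov derivative, $\varrho_k=(\varrho_\infty\circ\mathsf T)\det\nabla\mathsf T$ holds $\varrho_k$-almost everywhere, and likewise for $\mathsf S$ [18].
3. The densities along the displacement interpolation are bounded by the larger of the two endpoint $L^\infty$ norms [18, 22].

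Since $\varrho_\infty\nabla p_\infty=\nabla p_\infty$ and $b$ is Lipschitz, fact 1 gives
$$
\tfrac12(w^2)'\le\int(\mathsf T-x)\cdot\nabla u_k+\int(\mathsf S-x)\cdot\nabla p_\infty+Cw^2 .
$$
Put $J=\log(\varrho_\infty\circ\mathsf T/\varrho_k)$. The distributional divergence of $\mathsf T$ dominates $\operatorname{tr}\nabla\mathsf T$, and $d-\operatorname{tr}\nabla\mathsf T\le-\log\det\nabla\mathsf T$. Integrate by parts, after mollifying $u_k$, and use fact 2. This bounds the first integral by $\int u_kJ$. In the same way, using $p_\infty=p_\infty\varrho_\infty$, the second is at most $-\int(p_\infty\circ\mathsf T)J\varrho_k$. Both integrands are bounded above. Hence
$$
\tfrac12(w^2)'\le\int\varrho_k\,\Pi J+Cw^2,\qquad\Pi=\varrho_k^{k-1}-p_\infty\circ\mathsf T .
$$

If $\Pi,J<0$, then $\varrho_\infty\circ\mathsf T=1$ and $|J|\le C/k$. If $\Pi,J>0$, then $J\le\log(1/\varrho_k)$. In that case either $\varrho_k^{k-1}\le k^{-2}$, so that $\varrho_k\Pi J\le k^{-2}$, or else $J\le C\eta_k$. Thus
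$$\varrho_k\Pi J\le C\eta_k\varrho_k|\Pi|+k^{-2}\mathbf 1_K .$$
Integrating $\nabla p_\infty$ along transport segments and using fact 3 gives $\int\varrho_k|p_\infty-p_\infty\circ\mathsf T|\le C\|\nabla p_\infty\|_2\,w$. Altogether,
$$
(w^2)'\le Cw^2+C\eta_k\|p_k-p_\infty\|_1+C\eta_k^2\big(1+\|\nabla p_\infty\|_2^2\big).
$$
Theorem 1 and Gronwall's lemma prove (b).

**(c)** Let $\nabla^2V\ge cI$ with $c>0$. Choose $A$ such that $V\le A-2$ on the support of $\varrho^0$. The pressure $(A-V)_+$ is stationary for (1.1). By the comparison principle [6, Theorem 9.1], $\varrho_k(t)$ is supported in $\{V\le A\}$ for all $t$. Similarly, a solution with datum at most $1$ and supported in $\{V\le A\}$ stays supported in $\{V\le A+2\}$.

Take a compactly supported cutoff $0\le\chi\le1$ equal to $1$ near $\{V\le A+2\}$. Replace $b$ by $\chi\nabla V$ and $F$ by $\chi\Delta V+1-\chi$, with $f=F-\nabla\cdot b$. These solutions do not change, and $f=0$ on their supports. The modified problem is congested and satisfies (H1).

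Let $S_k(t)$, $k\le\infty$, denote the solution semigroups. For finite $k$,
$$
W_2(S_k(t)\varrho,S_k(t)\bar\varrho)\le e^{-ct}W_2(\varrho,\bar\varrho) \tag{8.2}
$$
by [19], [2, §11.2]. By Theorem 1 this also holds for $k=\infty$. Put
$$
\varrho^n=S_\infty(n)\varrho^0,\qquad a_n=\sup_{t\le1}W_2\big(S_k(t)\varrho^n,S_\infty(t)\varrho^n\big),\qquad n_k=\lceil c^{-1}\log k\rceil .
$$
Estimate (2.6) passes to the limit by lower semicontinuity. Iterating it on unit time intervals gives $|\varrho^n|_{BV}\le C^{n+1}$. So there is $N$, independent of $k$, with $|\varrho^n|_{BV}\le k^{N-1}$ for all $n\le n_k$. Part (b), with $T=1$ and this $N$, gives $a_n\le C\eta_k$ for $n\le n_k$.

For $n>n_k$, (8.2) gives
$$W_2(\varrho^n,\varrho^{n_k})\le\sum_{i\ge n_k}e^{-ci}\,W_2(\varrho^1,\varrho^0)\le C/k,$$
and hence $a_n\le a_{n_k}+C/k\le C\eta_k$.

Finally, (8.2) and the triangle inequality give $w(n+t)\le e^{-ct}w(n)+C\eta_k$ for all $n\ge0$ and $0\le t\le1$. Since $w(0)=0$, summing the geometric series proves (c). ∎

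For the standard parabolic theory used in Section 2, see [12].
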